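# A Short Proof of the Bounds on the Generalized Covering Radii of Reed-Muller Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elimelech, Wei, and Schwartz bounded the generalized covering radii of $\mathrm{RM}(r,m)$ when $r$, $m-r$, or $r/m$ is constant. We give a short, self-contained proof of their nine bounds. The low-rate upper bounds follow from Parseval's identity, applied one row at a time, and from Pascal's rule. The high-rate upper bounds need no recursion, and the lower bounds need no asymptotics of Hamming balls. Four of the bounds come out stronger than stated. One lower bound is false as stated at the endpoint $r/m=1/2$, and we prove it on the rest of its range. The proof also yields covering algorithms that meet all the upper bounds in $O(tn\log n)$ operations, for $t$ vectors of length $n$.

## I. Introduction

The $t$-th generalized covering radius of a linear code is the number of coordinates that must be changed, in the worst case, to turn $t$ given vectors into codewords simultaneously. Elimelech, Firer, and Schwartz [2] introduced it to measure the access cost of answering a batch of linear database queries.

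Reed-Muller codes were treated by Elimelech, Wei, and Schwartz [1]. Their main result is a set of nine bounds in three asymptotic regimes [1, Table II], extending the work of Cohen and Litsyn [3] on $t=1$. At low rates, their proof starts from Tietäväinen's bound in terms of roots of Krawtchouk polynomials [4], applied over $\mathbb F_{2^t}$, and then runs three separate inductions. At high rates, it quotes two theorems on the ordinary covering radius. Langton and Raviv [5] later derived a different upper bound from generalized Hamming weights, and compared it with those of [1] numerically.

Our aim is a simpler proof of the main result of [1]. There are three simplifications:

1. **Parseval's identity replaces Tietäväinen's theorem.** We approximate each row only on the coordinates where all earlier rows were matched (Lemma 4). This needs no extension field and gives a better constant.
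2. **One use of Pascal's rule replaces the three inductions** (Lemma 5). The longest of them, [1, Lemma 20], reduces to the law of large numbers, which also explains the threshold $1-1/\sqrt2$.
3. **The other bounds are proved directly.** A translation argument (Lemma 8) and the redundancy bound replace the two quoted theorems. The four lower bounds follow from two inequalities valid for every binary linear code (Lemmas 1 and 2), and no longer depend on the upper bounds.

Several ingredients are known, and we include their proofs. The recursion, and the idea of starting it from binomial coefficients, are used in [3]. A single step of Lemma 4 is the second-moment bound of Helleseth, Kløve, and Mykkeltveit [6]. The lower bounds are forms of the ball-covering argument, as in [1]. The translation argument goes back to Lempel [7] and was developed for quantum circuits by Heyfron and Campbell [8] and Vandaele [9]. Lemma 8 is essentially Vandaele's argument in the language of codes. We have not found Lemma 4 for $t\ge2$, or the closed form in Corollary 6, in earlier work.

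Section II sets up notation and general inequalities. Section III proves the bounds, regime by regime, and Table I matches them with [1]. Section IV turns the proofs into algorithms, and Section V closes with open questions.

## II. Preliminaries

Throughout, $t\ge1$ is an integer, and
$$q\triangleq2^t,\qquad \lambda\triangleq1+\sqrt2,\qquad \sigma\triangleq\frac{\sqrt{q-1}}{q},\qquad \gamma\triangleq\frac1q\sum_{i=0}^{t-1}2^{i/2}.$$
The constant appearing in [1] is $\sigma$, which is at most $\frac12$. Since $\left(\sum_{i<t}2^{i/2}\right)^2\ge\sum_{i<t}2^i=q-1$, we have $\gamma\ge\sigma$, with strict inequality for $t\ge2$.

Let $H$ be the binary entropy function. We quote two textbook estimates [10, Ch. 10, Lemma 7 and Corollary 9]. If $\alpha m$ is an integer, then
$$\binom m{\alpha m}\ge\frac{2^{mH(\alpha)}}{\sqrt{8m\alpha(1-\alpha)}}\qquad(0<\alpha<1),\tag{1}$$
$$\sum_{i\le\alpha m}\binom mi\le2^{mH(\alpha)}\qquad\left(0<\alpha<\tfrac12\right).\tag{2}$$

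### A. The generalized covering radii

A *word* is a matrix $\mathbf v\in\mathbb F_2^{t\times n}$. Its weight $\mathrm{wt}(\mathbf v)$ is its number of nonzero columns. For a binary linear $[n,k]$ code $C$, let $C^t$ be the set of the $q^k$ words whose rows all lie in $C$. The $t$-th generalized covering radius is
$$R_t(C)\triangleq\max_{\mathbf v}\min_{\mathbf c\in C^t}\mathrm{wt}(\mathbf v-\mathbf c).$$
At low rates it is easier to work with
$$\Delta_t(C)\triangleq\left(1-\frac1q\right)n-R_t(C).$$
This is the largest $\Delta$ such that every word agrees with some member of $C^t$ in at least $n/q+\Delta$ columns.

**Lemma 1.** *Every binary linear $[n,k]$ code $C$ satisfies*
$$\frac{t(n-k)}{t+\log_2n}\le R_t(C)\le\min\{n-k,\ tR_1(C)\}.$$

*Proof.* Matching all rows on one information set gives the bound $n-k$. Covering each row separately gives $tR_1(C)$.

Put $R=R_t(C)$. Each of the $q^{n-k}$ cosets of $C^t$ contains a sum of $R$ words of weight at most one. There are $1+n(q-1)\le nq$ words of weight at most one, so $(nq)^R\ge q^{n-k}$. Taking logarithms gives the lower bound. ∎

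For low rates we use the standard exponential-moment bound on a maximum of random variables.

**Lemma 2.** *Let $C$ be a binary linear $[n,k]$ code with $k\ge1$, and put $u=\sqrt{2k\ln q/(\sigma^2n)}$. Then*
$$\Delta_t(C)\le\frac{1+e^u}2\,\sigma\sqrt{2nk\ln q}.$$
*In particular, if $t$ is fixed and $k=o(n)$, then $\Delta_t(C)\le\sigma\sqrt{2nk\ln q}\,(1+o(1))$.*

*Proof.* Draw a word uniformly at random, and let $n/q+X_{\mathbf c}$ be the number of columns in which it agrees with $\mathbf c\in C^t$. Each $X_{\mathbf c}$ is a sum of $n$ independent copies of a variable $\xi$ with $|\xi|\le1$, mean $0$, and variance $\sigma^2$. Taylor's theorem gives $e^{u\xi}\le1+u\xi+\frac12u^2\xi^2e^u$, so $\mathbb Ee^{u\xi}\le\exp(\frac12u^2\sigma^2e^u)$.

For every outcome, some $X_{\mathbf c}$ is at least $\Delta_t(C)$. Hence
$$e^{u\Delta_t(C)}\le\sum_{\mathbf c\in C^t}\mathbb Ee^{uX_{\mathbf c}}\le q^k\exp\left(\tfrac12nu^2\sigma^2e^u\right).$$
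Thus $\Delta_t(C)\le\frac{k\ln q}u+\frac12nu\sigma^2e^u$, which is the claim for our choice of $u$. ∎

### B. Reed-Muller codes

Let $n=2^m$, and identify binary vectors of length $n$ with functions $\mathbb F_2^m\to\mathbb F_2$. For integers $r,m\ge0$, the code $\mathrm{RM}(r,m)$ consists of the multilinear polynomials of degree at most $r$. It is the whole space when $r\ge m$. Its dimension and redundancy are
$$k(r,m)\triangleq\sum_{i\le r}\binom mi,\qquad \rho(r,m)\triangleq\sum_{i>r}\binom mi=\sum_{i<m-r}\binom mi.$$
We write $R_t(r,m)$ and $\Delta_t(r,m)$ for the parameters of this code. The following is the usual $(u,u+v)$ recursion.

**Lemma 3.** *For $r,m\ge1$,*
$$\Delta_t(r,m)\ge\Delta_t(r,m-1)+\Delta_t(r-1,m-1).$$

*Proof.* Split a word into halves $\mathbf v_0,\mathbf v_1$ according to the value of $x_m$. Choose $\mathbf c\in\mathrm{RM}(r,m-1)^t$ nearest to $\mathbf v_0$, and then $\mathbf c'\in\mathrm{RM}(r-1,m-1)^t$ nearest to $\mathbf v_1-\mathbf c$. The word $\mathbf c+x_m\mathbf c'$ lies in $\mathrm{RM}(r,m)^t$. Adding the numbers of agreements on the two halves proves the claim. ∎

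## III. Bounds

In asymptotic statements, $m\to\infty$ while $t$ and the parameter of the regime ($r$, $s$, or $\alpha$) stay fixed. Note that a lower bound on $\Delta_t$ is an upper bound on $R_t$.

### A. The case where $r$ is constant

We start with first-order codes.

**Lemma 4.** *For all $m\ge0$, we have $\Delta_t(1,m)\ge\gamma\,2^{m/2}$.*

*Proof.* For any $S\subseteq\mathbb F_2^m$ and any Boolean function $f$,
$$\frac1n\sum_{a\in\mathbb F_2^m}\Bigl(\sum_{x\in S}(-1)^{f(x)+a\cdot x}\Bigr)^2=|S|,$$
because the cross terms vanish when summed over $a$. For some $a$, the inner sum therefore has absolute value at least $\sqrt{|S|}$. One of the affine functions $a\cdot x$ and $a\cdot x+1$ then agrees with $f$ on at least $\frac12\bigl(|S|+\sqrt{|S|}\bigr)$ points of $S$.

Now take a word with rows $f_0,\dots,f_{t-1}$, and put $S_0=\mathbb F_2^m$. For $i=0,\dots,t-1$, choose such an affine function $c_i$ for $f_i$ and $S_i$, and let
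$$S_{i+1}=\{x\in S_i: c_i(x)=f_i(x)\}.$$
Each step keeps at least half of the points, so $|S_i|\ge n/2^i$. Consequently,
$$2^{i+1}|S_{i+1}|-2^i|S_i|\ge2^i\sqrt{|S_i|}\ge2^{i/2}\sqrt n.$$
Summing over $i$ and dividing by $q$ gives $|S_t|\ge n/q+\gamma\sqrt n$. All $t$ rows are matched on $S_t$. ∎

Lemma 3 has the shape of Pascal's rule. So a first-order bound, once expanded in binomial coefficients, extends to every order by a shift of indices.

**Lemma 5.** *Let $a_0,a_1,\dots$ be real numbers such that $\Delta_t(1,m)\ge\sum_{j\ge0}a_j\binom mj$ for all $m\ge0$. Then, for all $r\ge1$ and $m\ge0$,*
$$\Delta_t(r,m)\ge\sum_{j\ge0}a_j\binom m{r-1+j}.$$

*Proof.* We use induction on $m$. The case $r=1$ is the hypothesis, so let $r\ge2$. For $m=0$, the left side is $1-1/q$ and the right side is $0$. For $m\ge1$, Lemma 3 gives
$$\Delta_t(r,m)\ge\sum_{j\ge0}a_j\left[\binom{m-1}{r-1+j}+\binom{m-1}{r-2+j}\right]=\sum_{j\ge0}a_j\binom m{r-1+j}.\qquad∎$$

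**Corollary 6.** *For all $r\ge1$ and $m\ge0$,*
$$\Delta_t(r,m)\ge\gamma\lambda^{r-1}\Bigl(2^{m/2}-\sum_{i\le r-2}\binom mi\lambda^{-i}\Bigr)=\gamma\lambda^{r-1}2^{m/2}\Pr[B_m\ge r-1],$$
*where $B_m$ is binomial with $m$ trials and success probability $1-1/\sqrt2$.*

*Proof.* Since $1+\lambda^{-1}=\sqrt2$, we have $2^{m/2}=\sum_j\binom mj\lambda^{-j}$. By Lemma 4, we may apply Lemma 5 with $a_j=\gamma\lambda^{-j}$. This gives
$$\Delta_t(r,m)\ge\gamma\lambda^{r-1}\sum_{i\ge r-1}\binom mi\lambda^{-i},$$
which is the first form. The second follows from $\Pr[B_m=i]=2^{-m/2}\binom mi\lambda^{-i}$. ∎

**Theorem 7.** *For constant $r\ge1$,*
$$\gamma\lambda^{r-1}2^{m/2}-O(m^{r-2})\le\Delta_t(r,m)\le\sigma\sqrt{\frac{2\ln q}{r!}}\;m^{r/2}2^{m/2}(1+o(1)).$$

*Proof.* The sum subtracted in Corollary 6 is $O(m^{r-2})$, which gives the left inequality. The right one is Lemma 2 with $k(r,m)=\frac{m^r}{r!}(1+o(1))$. ∎

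### B. The case where $m-r$ is constant

Here we show that a heavy vector can be made lighter, within its coset, by translating part of its support (compare [7]–[9]).

**Lemma 8.** *For $0\le r<m$, we have $R_1(r,m)\le\rho(r+1,m)+1$.*

*Proof.* Let $f$ have support $S$, with $|S|\ge\rho(r+1,m)+2$. It suffices to find a lighter vector in $f+\mathrm{RM}(r,m)$.

Fix $y\in S$. The functions supported in $S\setminus\{y\}$ form a space whose dimension exceeds the codimension of $\mathrm{RM}(r+1,m)$. This space therefore contains a nonzero $g\in\mathrm{RM}(r+1,m)$. Choose $z$ with $g(z)=1$, and put $g'(x)=g(x+y+z)$. Translation changes a monomial only by terms of lower degree, so $g+g'\in\mathrm{RM}(r,m)$.

The functions $f+g$ and $g'$ have weights $|S|-\mathrm{wt}(g)$ and $\mathrm{wt}(g)$, and both equal $1$ at $y$. Hence $\mathrm{wt}(f+g+g')\le|S|-2$. ∎

**Theorem 9.** *For constant $s\ge3$,*
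$$\frac t{(s-1)!}m^{s-2}-O(m^{s-3})\le R_t(m-s,m)\le\frac t{(s-2)!}m^{s-2}+O(m^{s-3}).$$

*Proof.* Lemmas 1 and 8 give
$$\frac t{m+t}\sum_{i\le s-1}\binom mi\le R_t(m-s,m)\le t\Bigl(1+\sum_{i\le s-2}\binom mi\Bigr).$$
Now use $\sum_{i\le d}\binom mi=m^d/d!+O(m^{d-1})$ for constant $d$. ∎

### C. The case where $r/m$ is constant

This regime needs no further lemmas. We write $r=\alpha m$, with $m$ ranging over the positive integers for which $\alpha m$ is an integer.

**Theorem 10.** *For constant $\frac12<\alpha<1$,*
$$t\sqrt{\frac{1-\alpha}{8(\alpha m)^3}}\;2^{mH(\alpha)}(1+o(1))\le R_t(\alpha m,m)\le2^{mH(\alpha)}.$$

*Proof.* Put $\rho=\rho(\alpha m,m)$. By Lemma 1, the radius lies between $\frac t{m+t}\rho$ and $\rho$. Applying (2) to $1-\alpha$ gives $\rho\le2^{mH(\alpha)}$. By (1),
$$\rho\ge\binom m{\alpha m+1}=\frac{(1-\alpha)m}{\alpha m+1}\binom m{\alpha m}\ge\sqrt{\frac{1-\alpha}{8\alpha^3m}}\;2^{mH(\alpha)}(1+o(1)).\qquad∎$$

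**Theorem 11.** *Let $\alpha$ be constant.*

*(a) If $0<\alpha\le\frac12$, then*
$$\Delta_t(\alpha m,m)\ge\frac{\sigma\,2^{mH(\alpha)}}{\sqrt{8m\alpha(1-\alpha)}}.$$

*(b) If $0<\alpha<1-\frac1{\sqrt2}$, then*
$$\Delta_t(\alpha m,m)\ge\gamma\lambda^{\alpha m-1}2^{m/2}(1-o(1)).$$

*(c) If $0<\alpha<\frac12$, then*
$$\Delta_t(\alpha m,m)\le\sigma\sqrt{2\ln q}\;2^{\frac m2(1+H(\alpha))}(1+o(1)).$$

*Proof.* (a) We first check that $\Delta_t(1,m)\ge\sigma m$ for all $m\ge0$. For $m\ne3$, this follows from Lemma 4 and $2^{m/2}\ge m$. For $m=3$, Lemmas 1 and 8 give $R_t(1,3)\le\min\{4,2t\}$, so $\Delta_t(1,3)\ge2>3\sigma$. Lemma 5, with $a_1=\sigma$ and all other $a_j$ zero, now yields $\Delta_t(r,m)\ge\sigma\binom mr$. Apply (1).

(b) By the weak law of large numbers, $\Pr[B_m\ge\alpha m-1]\to1$. Apply Corollary 6.

(c) By (2), $k(\alpha m,m)\le2^{mH(\alpha)}=o(2^m)$. Apply Lemma 2. ∎

*Remark.* In [1, Theorem 19], inequality (c) is also asserted at $\alpha=\frac12$, for every $t$. That assertion is false. For $t=5$ it says
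$$\Delta_5(m/2,m)\le\frac{\sqrt{310\ln2}}{32}\,n\,(1+o(1)),$$
and $\sqrt{310\ln2}<14.7$. However, Lemma 1 gives $R_5(m/2,m)\le n/2$, that is, $\Delta_5(m/2,m)\ge\frac{15}{32}n$. The argument in [1, Lemma 18] uses $H(\alpha)<1$, which fails at this endpoint.

Table I lists the nine bounds of [1, Table II] in our notation. Apart from the endpoint just discussed, each has been proved on its whole range.

**Table I. The bounds of [1] and where they are proved here**

| Regime | Bound stated in [1] | In [1] | Here |
|---|---|---|---|
| $r$ constant | $\Delta_t\ge\sigma\lambda^{r-1}2^{m/2}-O(m^{r-2})$ | Thm. 11 | Thm. 7, with $\gamma$ for $\sigma$ |
| $r$ constant | $\Delta_t\le\sigma\sqrt{2\ln q/r!}\,m^{r/2}2^{m/2}(1+o(1))$ | Thm. 12 | Thm. 7 |
| $r=m-s$ | $R_t\le\frac t{(s-2)!}m^{s-2}+O(m^{s-3})$ | Thm. 15 | Thm. 9 |
| $r=m-s$ | $R_t\ge\frac t{(s-1)!}m^{s-2}-O(m^{s-3}\log m)$ | Thm. 15 | Thm. 9, without $\log m$ |
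| $\frac12<\alpha<1$ | $R_t\le t\,4^{H(\alpha)}2^{mH(\alpha)}(1+o(1))$ | Thm. 16 | Thm. 10, without $t\,4^{H(\alpha)}$ |
| $\frac12<\alpha<1$ | $R_t\ge t\sqrt{\frac{1-\alpha}{8(\alpha m)^3}}\,2^{mH(\alpha)}(1+o(1))$ | Thm. 16 | Thm. 10 |
| $0<\alpha\le\frac12$ | $\Delta_t\ge\sigma2^{mH(\alpha)}/\sqrt{8m\alpha(1-\alpha)}$ | Thm. 19 | Thm. 11(a) |
| $0<\alpha<1-\frac1{\sqrt2}$ | $\Delta_t\ge\frac\sigma{\sqrt2}\lambda^{\alpha m-1}2^{m/2}(1+o(1))$ | Thm. 21 | Thm. 11(b), with $\gamma$ for $\frac\sigma{\sqrt2}$ |
| $0<\alpha<\frac12$ (see Remark) | $\Delta_t\le\sigma\sqrt{2\ln q}\,2^{\frac m2(1+H(\alpha))}(1+o(1))$ | Thm. 19 | Thm. 11(c) |

## IV. Covering Algorithm

A covering algorithm takes a word and returns a member of $\mathrm{RM}(r,m)^t$ within a prescribed distance of it. The algorithm of [1] searches $\mathrm{RM}(1,m)^t$ exhaustively, and its stated cost for constant $r$ is $O(n^{t+1})$. Its authors ask whether the Walsh-Hadamard transform can speed this up. Langton and Raviv [5] reached $O(tn\log n)$ with another base case, which carries a different guarantee on the distance. The proofs above give that running time while keeping the bounds of [1].

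**Theorem 12.** *For each upper bound on $R_t(r,m)$ in Theorems 7 and 9–11, there is a deterministic algorithm that finds a member of $\mathrm{RM}(r,m)^t$ within that distance of a given word, using $O(tn\log n)$ arithmetic operations. For Theorem 9, the implied constant depends on $s$.*

*Proof.* For Theorem 10, compute the polynomial of each row by the fast Möbius transform, delete the monomials of degree above $r$, and transform back. The deleted monomials vanish at the $k(r,m)$ points of weight at most $r$, so the distance is at most $\rho(r,m)$. The cost is $O(n\log n)$ per row.

For Theorem 9, run the same procedure first. Each row of the error then has weight $O(m^{s-1})$. Apply the step in Lemma 8 to that row until its weight is at most $\rho(r+1,m)+1$. The monomials of degree at most $s-2$ form a complete set of parity checks for $\mathrm{RM}(m-s+1,m)$ [10, Ch. 13], so $g$ is found by Gaussian elimination on a matrix of size polynomial in $m$. The extra cost per row is polynomial in $m$, and hence $O(n)$.

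For Theorems 7 and 11, recurse as in Lemma 3 until $m=0$ or $r=1$. If $m=0$, return the input. If $r=1$, follow Lemma 4, using one fast Walsh-Hadamard transform per row. At $(r,m)=(1,3)$, also run the two preceding procedures and keep the best output. The proofs of Lemma 5 and its consequences apply unchanged when $R_t$ is replaced by the worst-case distance of this algorithm.

The recursion has at most $m$ levels, each costing $O(tn)$. Its leaves partition the coordinates, and a leaf of length $2^j$ costs $O(t(j+1)2^j)$. The total is $O(tn\log n)$. ∎

## V. Conclusion

The bounds of [1] follow from Parseval's identity, Pascal's rule, one translation, and two forms of ball covering. The argument also improves the low-rate constant from $\sigma$ to $\gamma$, a factor that tends to $1+\sqrt2$ as $t$ grows.

Two questions remain. For constant $r\ge2$ and $t=1$, Carlet and Mesnager [11] obtained a better constant than Theorem 7 by a finer study of second-order codes. It would be interesting to know whether their method can also be applied row by row. For $r=1$ and $t\ge2$, Theorem 7 places $\Delta_t(1,m)$ between the orders $2^{m/2}$ and $\sqrt m\,2^{m/2}$, and we do not know its true order.
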